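\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\g}{\gamma}
\newcommand{\diam}{\operatorname{diam}}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1}\hspace{6pt}}{\nolinebreak\hspace{4pt}$\Box$\par\medskip}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}\hspace{6pt}}{\par\medskip}

\begin{document}

\title{On contractive families of Lipschitz maps and a conjecture of Austin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent\textbf{Abstract}\hspace{6pt} After disproving a conjecture of Stein, Austin \cite{Aus} proposed this replacement for it:

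\emph{Let $T_1,\ldots,T_n$ be commuting continuous self-maps of a complete metric space, and let $\g<1$. If every pair of points is contracted by the factor $\g$ under at least one $T_i$, then the maps have exactly one common fixed point.}

We prove this for Lipschitz maps, for all $n$ and $\g$ and with no restriction on the Lipschitz constants. More generally, commutativity may be replaced by the relations of any cancellative monoid of polynomial growth. It follows that, among finitely generated linear or elementary amenable groups, the virtually nilpotent ones are exactly those in which Stein's conjecture holds for all Lipschitz actions of finitely generated submonoids.
\end{quote}

\section{Introduction}

Throughout, $(X,\rho)$ is a non-empty complete metric space and $\g\in(0,1)$. A finite family $\F$ of maps $X\to X$ is \textbf{$\g$-contractive} if for all $x,y\in X$ some $T\in\F$ satisfies
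\[\rho(Tx,Ty)\le\g\rho(x,y),\]
and it is \textbf{contractive} if this holds for some $\g$. Banach's theorem \cite{Ban} gives a fixed point when $\F$ has one member. The best-known result about larger families is the Generalized Banach Contraction Theorem, proved for continuous maps by Merryfield, Rothschild and Stein \cite{MRS}, and in general by Merryfield and Stein \cite{MS} and by Arvanitakis \cite{Arv}:

\begin{prop}
If $\{T,T^2,\ldots,T^m\}$ is contractive, then $T$ has a fixed point.
\end{prop}

Stein \cite{Ste} conjectured that in every finite contractive family of continuous maps, some composition of the members has a fixed point. Austin \cite{Aus} refuted this with two Lipschitz-1 maps that generate a free semigroup. Mili\'cevi\'c \cite{Mil1} refuted it for compact spaces, and asked which algebraic conditions on the family make it true \cite[Question 6.3]{Mil1}. The obvious candidate is commutativity:

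\begin{conj}[Austin]\label{conj:austin}
Every finite commuting contractive family of continuous self-maps of $X$ has exactly one common fixed point.
\end{conj}

Austin proved this for two maps. Mili\'cevi\'c \cite{Mil2} proved it for three maps when $\g<10^{-23}$; his argument led to a bounded-diameter form of Ryser's conjecture, for which see \cite{Pok}. For an arbitrary number of maps, the earlier results that we know of all impose some bound. Austin treats compact spaces, and uniformly continuous maps on bounded spaces. Stein treats Lipschitz maps whose constants satisfy further conditions (see \cite[Section 3]{Aus}). Zhang \cite{Zha} finds approximate common fixed points, under a weaker contraction hypothesis, when the set of all compositions is equicontinuous.

We prove the conjecture for all Lipschitz maps. In fact only small distances matter. Call $T$ \textbf{Lipschitz at small distances} if there are $\delta_0>0$ and $L<\infty$ such that $\rho(Tx,Ty)\le L\rho(x,y)$ whenever $\rho(x,y)\le\delta_0$.

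\begin{thm}\label{thm:comm}
Let $\{T_1,\ldots,T_n\}$ be a commuting contractive family of self-maps of $X$, each of which is Lipschitz at small distances. Then $T_1,\ldots,T_n$ have exactly one common fixed point.
\end{thm}

\begin{rmk}
This cannot be proved by finding a composition that is a contraction. Let $X$ consist of three half-lines joined at their origins, with the path metric. Let $T_i$ scale the $i$th half-line by $8$ and the other two by $\frac12$. These maps commute, and they are $\frac12$-contractive because two points lie on at most two of the half-lines. Yet every non-empty composition expands the half-line whose map it uses most often.
\end{rmk}

For Lipschitz maps, commutativity turns out to matter only because it keeps the number of compositions small. Let $\Sigma$ be a monoid generated by a finite set $\F$, and write $B_k$ for the set of products of at most $k$ members of $\F$, including the identity $1$. Then $\Sigma$ has \textbf{polynomial growth} if $|B_k|=O(k^d)$ for some integer $d\ge0$. It is \textbf{left cancellative} if $uv=uw$ implies $v=w$, \textbf{right cancellative} if $vu=wu$ implies $v=w$, and \textbf{cancellative} if it is both. An \textbf{action} of $\Sigma$ assigns to each $w\in\Sigma$ a map $x\mapsto wx$ of $X$, with $(vw)x=v(wx)$ and $1x=x$. The action need not be faithful, and the maps need not be injective.

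\begin{thm}\label{thm:poly}
Let $\Sigma$ be a cancellative monoid of polynomial growth, generated by a finite set $\F$. Suppose that $\Sigma$ acts on $X$ by Lipschitz maps and that $\F$ is contractive. Then exactly one point of $X$ is fixed by all of $\Sigma$.
\end{thm}

Any $n$ commuting maps define an action of $\N^n$, where $\N=\{0,1,2,\ldots\}$, so this includes commuting Lipschitz families. It also includes families of Lipschitz bijections that generate a virtually nilpotent group. For a further example, it applies to three Lipschitz maps with $T_1T_2=T_3T_2T_1$ and $T_3$ commuting with $T_1$ and $T_2$.

Together with Austin's counterexample, Theorem \ref{thm:poly} answers Mili\'cevi\'c's question for Lipschitz maps in two large classes of groups. Say that a group $G$ has \textbf{Stein's property} if the following holds. Whenever $\F\subseteq G$ is finite and the monoid generated by $\F$ acts by Lipschitz maps on a non-empty complete metric space, with $\F$ contractive, some product of one or more members of $\F$ has a fixed point.

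\begin{cor}\label{cor:groups}
A finitely generated group that is linear or elementary amenable has Stein's property if and only if it is virtually nilpotent.
\end{cor}

There is a parallel in topological dynamics. A finitely generated group has a fixed point in each of its proximal actions on non-empty compact Hausdorff spaces exactly when it is virtually nilpotent \cite{Gla,FTV}. In Theorem \ref{thm:poly} there is no compactness, and an exponential rate of contraction takes its place.

The idea of the proof is as follows. We take a large number of pairs of points in one orbit and contract each pair separately, by its own word of length $t$. The gain is $\g^t$, so by the Lipschitz condition most of it survives the application of any further word of length a small multiple of $t$. Under polynomial growth there is so little room for these extended words that one of them must serve a positive proportion of the pairs. This gives a set of words of positive density that all send a base point to almost the same place. We then show that the density can be doubled repeatedly unless there are approximate common fixed points.

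Section \ref{sec:crit} contains the doubling argument. Section \ref{sec:poly} constructs the dense sets and proves Theorem \ref{thm:poly} and Corollary \ref{cor:groups}. Section \ref{sec:comm} proves Theorem \ref{thm:comm} and extends Theorem \ref{thm:poly} to log-Lipschitz maps. The method needs quantitative continuity. We do not settle Conjecture \ref{conj:austin} for maps that are merely continuous, and our theorems do not contain the two-map and three-map results quoted above.

\section{A sufficient condition for a common fixed point}\label{sec:crit}

In this section and the next, $\Sigma$ is a monoid generated by a finite set $\F$, it acts on $X$ by continuous maps, and $\F$ is $\g$-contractive. By iterating the last hypothesis, for any $x,y\in X$ and $t\ge0$ we can find a product $w$ of $t$ members of $\F$ with
\begin{equation}\label{eq:iterate}
\rho(wx,wy)\le\g^t\rho(x,y).
\end{equation}

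\subsection{Approximate common fixed points}

A point $x$ is an \textbf{$\varepsilon$-approximate common fixed point} if $\rho(x,sx)\le\varepsilon$ for all $s\in\F$. The next lemma is Austin's \cite[Lemma 3.2]{Aus}. We include its short proof.

\begin{lem}\label{lem:approx}
If there is an $\varepsilon$-approximate common fixed point for every $\varepsilon>0$, then $\Sigma$ has exactly one common fixed point.
\end{lem}

\begin{pf}
Let $x$ and $x'$ be $\varepsilon$- and $\varepsilon'$-approximate common fixed points, and let $s\in\F$ contract the pair $(x,x')$. The triangle inequality gives $\rho(x,x')\le\varepsilon+\g\rho(x,x')+\varepsilon'$, so
\[\rho(x,x')\le\frac{\varepsilon+\varepsilon'}{1-\g}.\]
Hence any sequence of approximate common fixed points with errors tending to $0$ is Cauchy. By continuity its limit is fixed by every member of $\F$. Taking $\varepsilon=\varepsilon'=0$ gives uniqueness.
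\end{pf}

\subsection{Clusters}

For $A\subseteq\Sigma$ and $x\in X$ write $Ax=\{ax:a\in A\}$.

\begin{dfn}
An \textbf{$(N,k,\delta)$-cluster} is a pair $(A,x)$, where $A\subseteq\Sigma$ is finite and non-empty and $x\in X$, such that
\[|B_kA|\le N|A|\qquad\text{and}\qquad\diam(Ax)\le\delta.\]
\end{dfn}

Thus $A$ has density at least $1/N$ in its own $k$-neighbourhood, while all of its elements send $x$ to nearly the same point. A cluster remains a cluster if $N$ or $\delta$ is increased or $k$ is decreased. Since $A\subseteq B_kA$, there are no clusters with $N<1$.

We measure the continuity of the action by
\[\omega_m(\delta)=\sup\{\rho(wx,wy):\ w\in B_m,\ x,y\in X,\ \rho(x,y)\le\delta\},\]
and we put $C=2+4/(1-\g)$.

\begin{lem}\label{lem:halve}
Suppose that $\Sigma$ is left cancellative and that there is an $(N,k+m,\delta)$-cluster, where $k\ge0$ and $m>N^2$ are integers. Suppose that $\theta=\omega_m(\delta)$ is finite. Then at least one of the following exists:
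\begin{enumerate}
\item a $C\theta$-approximate common fixed point;
\item an $(N/2,k,C\theta)$-cluster.
\end{enumerate}
\end{lem}

\begin{pf}
Let $(A,x)$ be the given cluster and fix $y\in Ax$. For each $w\in B_m$ the set $wAx$ contains $wy$ and has diameter at most $\theta$. Therefore, for $w,w'\in B_m$,
\begin{equation}\label{eq:meet}
wA\cap w'A\ne\emptyset\quad\Longrightarrow\quad\rho(wy,w'y)\le2\theta.
\end{equation}
If $A$ meets $sA$ for every $s\in\F$, then (\ref{eq:meet}) shows that $y$ is a $2\theta$-approximate common fixed point, and the first alternative holds.

So suppose that $A\cap sA=\emptyset$ for some $s\in\F$. We contract the pair $(y,sy)$ one letter at a time. That is, we choose $w_0=1$ and $w_{j+1}\in\F w_j$ so that the distances
\[r_j=\rho(w_jy,w_jsy)\]
satisfy $r_{j+1}\le\g r_j$. Consider the $m$ sets
\[w_jA\times w_jsA,\qquad 0\le j\le m-1.\]
By left cancellation each has $|A|^2$ elements. All of them lie in $B_mA\times B_mA$, which has at most $N^2|A|^2<m|A|^2$ elements. So two of them meet, say those with indices $i<j$. Applying (\ref{eq:meet}) in each coordinate gives
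\[\rho(w_iy,w_jy)\le2\theta,\qquad\rho(w_isy,w_jsy)\le2\theta.\]
It follows that $r_i\le r_j+4\theta\le\g r_i+4\theta$, and so $r_i\le4\theta/(1-\g)$.

Now let $A'=w_iA\cup w_isA$. The sets $w_iAx$ and $w_isAx$ have diameter at most $\theta$, and they contain points at distance $r_i$ from each other. Hence
\[\diam(A'x)\le2\theta+r_i\le C\theta.\]
Since $A$ and $sA$ are disjoint, left cancellation gives $|A'|=2|A|$. Finally $B_kA'\subseteq B_{k+m}A$, so
\[|B_kA'|\le N|A|=\tfrac N2|A'|.\]
Thus $(A',x)$ is an $(N/2,k,C\theta)$-cluster.
\end{pf}

\begin{prop}\label{prop:crit}
Suppose that $\Sigma$ is left cancellative and acts by uniformly continuous maps. Suppose also that, for some fixed $N$, there is an $(N,k,\delta)$-cluster for every $k\ge0$ and every $\delta>0$. Then $\Sigma$ has exactly one common fixed point.
\end{prop}

\begin{pf}
Call $N$ \textbf{admissible} if it has the stated property. If the conclusion fails, then by Lemma \ref{lem:approx} there is an $\varepsilon>0$ for which no $\varepsilon$-approximate common fixed point exists. We show that in this case $N/2$ is admissible whenever $N$ is.

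Let $k\ge0$ and $\delta'>0$, and fix an integer $m>N^2$. The set $B_m$ is finite and its members are uniformly continuous, so we can choose $\delta>0$ with $C\omega_m(\delta)\le\min(\varepsilon,\delta')$. Apply Lemma \ref{lem:halve} to an $(N,k+m,\delta)$-cluster. The first alternative is excluded, so there is an $(N/2,k,\delta')$-cluster, as claimed.

Repeated halving now gives an admissible number smaller than $1$, which is impossible.
\end{pf}

\section{The case of polynomial growth}\label{sec:poly}

To apply Proposition \ref{prop:crit} we need clusters of arbitrarily small diameter whose density is bounded below. Fix a point $x_0\in X$ and put
\[M_R=\max_{u\in B_R}\rho(x_0,ux_0).\]

\subsection{Constructing clusters}

The following lemma holds without any assumption on growth or on Lipschitz constants.

\begin{lem}\label{lem:find}
Suppose that $\Sigma$ is cancellative. Let $R,t\ge1$ be integers, and suppose that $|B_{t+3R}|\le D|B_R|$. Then there is a $\bigl(D^2,\,R,\,2\omega_R(\g^tM_R)\bigr)$-cluster.
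\end{lem}

\begin{pf}
For each $u\in B_R$, use (\ref{eq:iterate}) to choose $w_u\in B_t$ with
\[\rho(w_ux_0,w_uux_0)\le\g^tM_R.\]
By right cancellation, each set $B_Rw_u$ has exactly $|B_R|$ elements. There are $|B_R|$ values of $u$, and all these sets lie in $B_{t+R}$. By averaging, there is some $g\in B_{t+R}$ for which the set
\[V=\{u\in B_R:\ g\in B_Rw_u\}\]
satisfies
\[|V|\ge\frac{|B_R|^2}{|B_{t+R}|}\ge\frac{|B_R|}{D}.\]
If $u\in V$ then $g=vw_u$ for some $v\in B_R$, and therefore
\[\rho(gx_0,gux_0)=\rho\bigl(v(w_ux_0),v(w_uux_0)\bigr)\le\omega_R(\g^tM_R).\]
So $A=gV$ satisfies $\diam(Ax_0)\le2\omega_R(\g^tM_R)$. By left cancellation $|A|=|V|$, and since $B_RA\subseteq B_{t+3R}$ we have
\[|B_RA|\le D|B_R|\le D^2|A|.\]
Thus $(A,x_0)$ is the required cluster.
\end{pf}

Polynomial growth supplies scales at which $D$ is small. This is a standard device, familiar from proofs of Gromov's theorem \cite{Gro}.

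\begin{lem}\label{lem:scales}
Suppose that $|B_k|=O(k^d)$, and let $K(R)\ge2$ be an integer for each $R\ge1$. Then there are infinitely many $R$ with
\[|B_{K(R)R}|\le K(R)^{d+1}|B_R|.\]
\end{lem}

\begin{pf}
Suppose that the inequality fails for all $R\ge R_0$, and define $R_{j+1}=K(R_j)R_j$. Then $R_j\to\infty$, and by induction $|B_{R_j}|\ge(R_j/R_0)^{d+1}$. This contradicts the growth bound.
\end{pf}

\subsection{Lipschitz maps}

\begin{pf}[Proof of Theorem \ref{thm:poly}]
Let $L\ge1$ be a Lipschitz constant for every member of $\F$, so that $\omega_R(\delta)\le L^R\delta$. If $u=s_1\cdots s_j$ with $s_i\in\F$ and $j\le R$, then
\begin{equation}\label{eq:telescope}
\rho(x_0,ux_0)\le\sum_{i=1}^j\rho(s_1\cdots s_{i-1}x_0,\ s_1\cdots s_{i-1}s_ix_0)\le\sum_{i=1}^j\omega_{i-1}(M_1).
\end{equation}
Hence $M_R\le RL^RM_1$.

Choose an integer $a\ge1$ with $\g^aL^2\le\frac12$, and put $D=(a+3)^{d+1}$. By Lemma \ref{lem:scales} there are arbitrarily large $R$ with $|B_{(a+3)R}|\le D|B_R|$. For each such $R$, Lemma \ref{lem:find} with $t=aR$ gives a $(D^2,R,\delta_R)$-cluster, where
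\[\delta_R=2L^R\g^{aR}\cdot RL^RM_1\le2R\,2^{-R}M_1.\]
Here $\delta_R\to0$, while $D$ does not depend on $R$. So the hypothesis of Proposition \ref{prop:crit} holds with $N=D^2$, and the theorem follows.
\end{pf}

\begin{rmk}
The constants $\g$ and $L$ enter the construction only through $a$, and so affect only the density of the clusters. Any positive density suffices, which is why no relation between $\g$ and $L$ is needed.
\end{rmk}

\subsection{The need for a growth condition}

We use four known results.
\begin{enumerate}
\item A finitely generated virtually nilpotent group has polynomial growth (Wolf \cite{Wol}).
\item A finitely generated linear group over a field is either virtually solvable, and hence elementary amenable, or contains a free group of rank two (Tits \cite{Tit}).
\item A finitely generated elementary amenable group is either virtually nilpotent or contains a free subsemigroup on two generators (Chou \cite{Cho}).
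\item There is a contractive pair of Lipschitz-1 self-maps of a complete metric space such that no non-empty word in them has a fixed point (Austin \cite[Section 2]{Aus}).
\end{enumerate}

\begin{pf}[Proof of Corollary \ref{cor:groups}]
Suppose that $G$ is virtually nilpotent. The monoid generated by a finite subset of $G$ is cancellative, and it has polynomial growth by the first result. Theorem \ref{thm:poly} then gives a common fixed point, so $G$ has Stein's property.

Suppose that $G$ is not virtually nilpotent. By the second and third results, some two elements $a,b\in G$ freely generate a free monoid. Letting $a$ and $b$ act as the two maps in the fourth result, we see that Stein's property fails.
\end{pf}

In particular, nilpotence cannot be weakened to solvability in Corollary \ref{cor:groups}.

\section{The case of commuting maps, and weaker continuity}\label{sec:comm}

The proof above used the Lipschitz condition at large distances to bound $M_R$. For commuting maps this can be avoided, because it is enough to contract a fixed finite set of pairs.

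\subsection{Commuting maps that are Lipschitz at small distances}

\begin{pf}[Proof of Theorem \ref{thm:comm}]
Choose $\delta_0>0$ and $L\ge1$ that work for all the maps, and let the family be $\g$-contractive. The maps are uniformly continuous, and they define an action of $\Sigma=\N^n$. We write $\Sigma$ additively, with generators $e_1,\ldots,e_n$. Fix $x_0\in X$ and put
\[x_p=T_1^{p_1}\cdots T_n^{p_n}x_0\quad(p\in\N^n),\qquad Q_R=\{0,1,\ldots,R-1\}^n.\]
Choose an integer $a\ge1$ with $\g^aL^{3n}\le\frac12$, and set
\[K=(a+1)^n+1,\qquad M=\max_{u\in Q_K}\rho(x_0,x_u).\]
Let $R\ge K$ be any integer so large that $\eta=2^{-R}M$ is at most $\delta_0$.

For each $u\in Q_K$, use (\ref{eq:iterate}) to choose $w_u\in\N^n$ with coordinate sum $aR$ such that
\[\rho(x_{w_u},x_{w_u+u})\le\g^{aR}M.\]
Now apply up to $3nR$ further maps to this pair. At each stage the distance is at most $L^{3nR}\g^{aR}M\le\eta\le\delta_0$, so the Lipschitz bound remains available throughout. Hence
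\begin{equation}\label{eq:box}
\rho(x_z,x_{z+u})\le\eta\qquad\text{whenever }z-w_u\in\{0,\ldots,3R\}^n.
\end{equation}

Every $w_u$ lies in one of the $(a+1)^n$ cubes $Rb+Q_R$ with $b\in\{0,\ldots,a\}^n$. So there is a $b$ for which the set
\[V=\{u\in Q_K:\ w_u\in Rb+Q_R\}\]
has at least $K^n/(a+1)^n>K^{n-1}$ elements. For each $i$, the cube $Q_K$ is covered by $K^{n-1}$ lines parallel to $e_i$. Therefore $V$ contains two points $u^{(i)}$ and $u^{(i)}+k_ie_i$ with $1\le k_i<K$.

Put $g=Rb+(R+K,\ldots,R+K)$. Let $p\in g+Q_R$, fix $i$, and let $z=p-u^{(i)}$. For every $u\in V$, each coordinate of $z-w_u$ lies between $0$ and $2R+K\le3R$. We may thus apply (\ref{eq:box}) at $z$ with $u=u^{(i)}$ and with $u=u^{(i)}+k_ie_i$. This shows that $x_p$ and $x_{p+k_ie_i}$ are both within $\eta$ of $x_z$, so
\begin{equation}\label{eq:period}
\rho(x_p,x_{p+k_ie_i})\le2\eta\qquad(p\in g+Q_R,\ 1\le i\le n).
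\end{equation}

Finally, let
\[A=\{g+q:\ q\in Q_R\text{ and }k_i\text{ divides }q_i\text{ for all }i\}.\]
Each point of $A$ can be reached from $g$ by at most $nR$ steps of the form $k_ie_i$ without leaving $A$. By (\ref{eq:period}), $\diam(Ax_0)\le4nR\eta$. Also $|A|\ge(R/K)^n$, while $B_R+A\subseteq g+Q_{2R}$. So $(A,x_0)$ is a
\[\bigl((2K)^n,\ R,\ 4nR\,2^{-R}M\bigr)\text{-cluster}.\]
Since $K$ and $M$ do not depend on $R$, letting $R\to\infty$ verifies the hypothesis of Proposition \ref{prop:crit}.
\end{pf}

\subsection{Other conditions}

Lemma \ref{lem:halve} is quantitative, so the density of the clusters may be allowed to decay slowly. This takes us beyond the Lipschitz class. Call $T$ \textbf{log-Lipschitz} if, for some $L\ge1$, we have $\rho(Tx,Ty)\le\phi(\rho(x,y))$ for all $x\ne y$, where
\[\phi(\delta)=L\delta\bigl(1+\max\{0,\log(1/\delta)\}\bigr).\]

\begin{thm}
Theorem \ref{thm:poly} remains true if the members of $\F$ are only assumed to be log-Lipschitz.
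\end{thm}

\begin{pf}
Take one $L$ for all of $\F$. The function $\phi$ is increasing. For $0<\tau\le1$ it satisfies $\phi(\delta)\le\Lambda\delta$ for all $\delta\ge\tau$, where $\Lambda=L(1+\log(1/\tau))$. By induction,
\begin{equation}\label{eq:loglip}
\omega_j(\delta)\le\Lambda^j\delta\qquad(\delta\ge\tau,\ j\ge0).
\end{equation}
Taking $\tau=1$ and using (\ref{eq:telescope}), we obtain $M_R\le RL^RM$, where $M=\max(M_1,1)$.

Put $K(R)=\lceil(\log R)^2\rceil+3$, and let $R$ be one of the large values supplied by Lemma \ref{lem:scales}. Set
\[t=(K(R)-3)R,\qquad N=K(R)^{2(d+1)},\qquad m=N^2+1,\]
and let $J$ be the least integer with $2^J>N$. Both $m$ and $J$ are bounded by a fixed power of $\log R$, so $Jm\le R$ when $R$ is large.

Now use (\ref{eq:loglip}) with $\tau=\g^t$, for which $\log\Lambda=O(\log R)$. Put $\delta=\g^tRL^RM$, so that $\delta\ge\tau$. Lemma \ref{lem:find} gives an $(N,R,2\Lambda^R\delta)$-cluster. Apply Lemma \ref{lem:halve} to it repeatedly, always with the same $m$. Each time the second alternative occurs, the first parameter is halved, the second falls by $m$, and the bound on the diameter is multiplied by $C\Lambda^m$. This cannot happen $J$ times, since $N/2^J<1$. So the first alternative occurs within $J$ steps, and there is an $\varepsilon$-approximate common fixed point with
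\[\varepsilon=2\Lambda^R\delta\,(C\Lambda^m)^J\le2\delta\,(C\Lambda^2)^R.\]
We have
\[\log\varepsilon\le-R(\log R)^2\log(1/\g)+O(R\log R),\]
which tends to $-\infty$ with $R$. Lemma \ref{lem:approx} completes the proof.
\end{pf}

For H\"older maps, a distance of $\g^t$ is only guaranteed to stay small for about $\log t$ further steps, and our clusters become too sparse to use. The same happens for Lipschitz maps when the growth is intermediate between polynomial and exponential. We are left with two questions.

\begin{qu}
Does Theorem \ref{thm:comm} hold for maps that are H\"older at small distances, or for all uniformly continuous maps?
\end{qu}

\begin{qu}
Does Theorem \ref{thm:poly} hold for every cancellative monoid of subexponential growth?
\end{qu}

\end{document}
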